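\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\re}{Re}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{\textbf{Four-Party Stabilizer States and Grothendieck's Inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the advantage that four players can gain in an XOR game by sharing a stabilizer state. For three players, Bri\"et, Buhrman, Lee and Vidick \cite{BBLV} bounded this advantage by an absolute constant. We show that their theorem fails for four players: there are explicit stabilizer states with $n$ qubits per player whose advantage is at least $cn^c$. Hence stabilizer states have uniformly bounded advantage if and only if there are at most three players. Our states are parametrized by a linear map, and the examples use Jordan blocks of many different sizes. Jordan blocks cannot be avoided here. We prove a new quadrilinear Grothendieck inequality, which bounds the advantage by an absolute constant for all semisimple non-degenerate maps.
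\end{abstract}

\section{Introduction} \label{S1}
Let $Q_1,\dots,Q_t$ be finite sets, and write $q=(q_1,\dots,q_t)$ for a point of their product. For a real function $M$ on this product, we will compare the quantities
\begin{align*}
\beta(M)&:=\max_{\chi_j:Q_j\to\{\pm1\}}\Big|\sum_q M(q)\chi_1(q_1)\cdots\chi_t(q_t)\Big|,\\
\beta_\psi(M)&:=\max_{A_j}\Big|\sum_q M(q)\langle\psi|A_1(q_1)\otimes\cdots\otimes A_t(q_t)|\psi\rangle\Big|.
\end{align*}
Here $\psi$ is a unit vector in a tensor product of $t$ finite-dimensional Hilbert spaces, and $A_j(q_j)$ is a Hermitian unitary on the $j$-th factor. If $\sum|M|=1$, then $M$ describes a $t$-player XOR game. Its classical bias is $\beta(M)$, and its bias for players sharing $\psi$ is $\beta_\psi(M)$.
\begin{definition}
The gap of $\psi$ is $\gap(\psi):=\sup\beta_\psi(M)/\beta(M)$, where the supremum is over all $Q_1,\dots,Q_t$ and all $M\neq0$. A unit vector in $(\C^2)^{\otimes k}$ is a stabilizer state if it is a common eigenvector of $k$ independent commuting Pauli operators.
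\end{definition}
\begin{remark}
The gap is the largest factor by which $\psi$ violates a Bell correlation inequality. The number of players will be fixed, and each player may hold many qubits.
\end{remark}

For $t=2$, Tsirelson \cite{Tsi} showed that Grothendieck's inequality bounds the gap of every state. For $t=3$, P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva and Junge \cite{PG} found states with arbitrarily large gap, and Bri\"et and Vidick \cite{BV} improved the bounds. Both constructions are random. Bri\"et, Buhrman, Lee and Vidick \cite{BBLV} asked which kinds of entanglement allow an unbounded gap. Using the multilinear Grothendieck inequalities of Blei \cite{Blei}, Tonge \cite{Ton} and Carne \cite{Car}, they bounded the gap of every tensor product of GHZ states shared by subsets of the players. By a theorem of Bravyi, Fattal and Gottesman \cite{BFG}, this covers all three-party stabilizer states. The structure theorem of \cite{BFG} is false for four parties; see \cite{BFG,EKK}. To our knowledge, it has remained open whether the bound on the gap survives.

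We settle this problem using the following states.
\begin{definition}
Let $G=\F_2^n$ and $d=2^n$. For a linear map $T:G\to G$, define the four-party stabilizer state
\begin{equation*}
\psi_T:=\frac1d\sum_{x,y\in G}|x\rangle|y\rangle|x+y\rangle|x+Ty\rangle.
\end{equation*}
We call $T$ non-degenerate if $T$ and $1+T$ are invertible, and semisimple if its minimal polynomial is square-free.
\end{definition}
\begin{remark}
If $T$ is non-degenerate, then the reduced state of any two players is maximally mixed. So $\psi_T$ contains no GHZ or EPR factor, and the bound in \cite{BBLV} does not apply.
\end{remark}

Our main result is the following.
\begin{theorem} \label{Main1}
There is an absolute constant $c>0$ such that for every $n\geq1$, some four-party stabilizer state $\psi$ with $n$ qubits per player satisfies
\begin{equation*}
\gap(\psi)\geq cn^c.
\end{equation*}
Up to extra qubits in the state $|0\rangle$, one can take $\psi=\psi_T$ with $T$ non-degenerate.
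\end{theorem}
\begin{remark}
Adding idle players does not decrease the gap. Together with \cite{BBLV}, this shows that $t$-party stabilizer states have uniformly bounded gap exactly when $t\leq3$.
\end{remark}

The second result goes in the opposite direction. Let $E\neq\{0\}$ be a finite-dimensional $\F_2$-vector space and $\tau:E\to E$ be linear. For $b_1,\dots,b_4\in\ell^2(E)$, put
\begin{equation*}
F_\tau(b_1,b_2,b_3,b_4):=\sum_{u,v\in E}b_1(u)b_2(v)b_3(u+v)b_4(u+\tau v).
\end{equation*}
For complex $M$, define $\|M\|$ like $\beta(M)$, but allow all complex $\chi_j$ with $|\chi_j|\leq1$.
\begin{theorem} \label{Main2}
Assume $\tau$ is non-degenerate and semisimple. Let $b_j$ map $Q_j$ into the unit ball of $\ell^2(E)$ for $1\leq j\leq4$. Then every $M:Q_1\times\cdots\times Q_4\to\C$ satisfies
\begin{equation*}
\Big|\sum_qM(q)F_\tau\big(b_1(q_1),\dots,b_4(q_4)\big)\Big|\leq2^{48}\|M\|.
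\end{equation*}
\end{theorem}
\begin{corollary} \label{Cor}
If $\rank(T-T')\leq r$ for some non-degenerate semisimple $T'$, then $\gap(\psi_T)\leq2^{52}4^r$.
\end{corollary}

Three examples show how the two theorems fit together. In the last two, $p(z):=z^2+z+1$ and $T$ is multiplication by $z$.
\begin{example}
Let $G=\F_{2^n}$, and let $T$ be multiplication by an element outside $\F_2$. Then $\psi_T$ is a Reed--Solomon state. Since $\psi_{T_1\oplus T_2}=\psi_{T_1}\otimes\psi_{T_2}$, all tensor products of such states have gap at most $2^{52}$. The fields and the multipliers may vary from factor to factor.
\end{example}
\begin{example}
Let $G=\F_2[z]/(p^j)$. Then $T$ is a companion matrix. It differs in one column from the companion matrix of an irreducible polynomial. So $\gap(\psi_T)\leq2^{54}$, however large $j$ is.
\end{example}
\begin{example} \label{Ex}
For an integer $K\geq2$, let
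\begin{equation*}
G=\bigoplus_{j=2}^K\big(\F_2[z]/(p^j)\big)^K.
\end{equation*}
Then $T$ is non-degenerate and $n\leq2K^3$. These are the states used for Theorem \ref{Main1}.
\end{example}

As in \cite{BV}, the coefficients of our game are the correlations of the state itself. A classical strategy then becomes a tuple of operators, and its bias becomes a value of a form of the type $F_\tau$. If the bias is large, Cauchy--Schwarz in the manner of Gowers \cite{Gow} and the inverse theorem of \cite{ABD,BDH} show that the first operator correlates with a stabilizer state whose Lagrangian is almost invariant under a map built from $T$. The new point is that such a Lagrangian must meet many members of a fixed long flag in nearly half their dimension. The question to the first player includes a random automorphism of the flag. Each of these members then gives a small chance of destroying the correlation, and the chances accumulate.

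For Theorem \ref{Main2}, we flatten the inputs by random quadratic phases. Done directly, this can lose a constant factor for each irreducible factor of the minimal polynomial. Tensoring with one almost invariant vector removes all these losses at once.

\paragraph{Outline of the Paper.}
\begin{itemize}
\item Section \ref{S2} collects the algebraic identities behind $\psi_T$ and $F_\tau$.
\item Section \ref{S3} finds the almost invariant Lagrangian.
\item Section \ref{S4} intersects it with the graph of a random automorphism.
\item Section \ref{S5} constructs the game and proves Theorem \ref{Main1}.
\item Section \ref{S6} proves Theorem \ref{Main2} and Corollary \ref{Cor}.
\item Section \ref{S7} lists what remains open.
\end{itemize}
\paragraph{Notations and Conventions.}
\begin{itemize}
\item The letters $c,C$ denote positive absolute constants, which may change between lines.
\item On $\C^G$, put $X^x|y\rangle:=|x+y\rangle$ and $Z^\xi|y\rangle:=(-1)^{\xi\cdot y}|y\rangle$. The Pauli operators are the unimodular multiples of the $X^xZ^\xi$.
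\item For operators on $\C^G$, put $\langle B,D\rangle:=d^{-1}\tr(BD^*)$ and $\|B\|_2:=\langle B,B\rangle^{1/2}$. The $X^xZ^\xi$ form an orthonormal basis.
\item We identify $B$ isometrically with the $2n$-qubit vector $d^{-1/2}\sum_{a,b}B_{ab}|a\rangle|b\rangle$. We call $B$ a stabilizer operator if this vector is a stabilizer state.
\item A Lagrangian is an isotropic subspace of half the dimension of a symplectic space.
\item We use three standard facts from the stabilizer formalism \cite{Got}. The Pauli operators having a given stabilizer state as an eigenvector are labelled by a Lagrangian, and all others have expectation zero in that state. A partial inner product of two stabilizer states is a scalar multiple of a stabilizer state. Every symplectic map of the Pauli labels is induced, up to phases, by conjugation with a unitary.
\end{itemize}

\section{About the Four Linear Forms} \label{S2}
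Apply Cauchy--Schwarz to the products $b_1(u)b_3(u+v)$ and $b_2(v)b_4(u+\tau v)$. For every $\tau$, we obtain
\begin{equation} \label{Trivial}
|F_\tau(b_1,\dots,b_4)|\leq\prod_{j=1}^4\|b_j\|_{\ell^2}.
\end{equation}
Define $\Lambda(B_1,\dots,B_4):=\langle\psi_T|B_1\otimes\cdots\otimes B_4|\psi_T\rangle$. Regarding matrices as functions on $G\oplus G$, we have
\begin{equation} \label{LambdaF}
\Lambda(B_1,\dots,B_4)=F_{T\oplus T}(d^{-1/2}B_1,\dots,d^{-1/2}B_4),\qquad|\Lambda(B_1,\dots,B_4)|\leq\prod_{j=1}^4\|B_j\|_2.
\end{equation}

For a linear map $A$, let $\ell_1^A(u,v),\dots,\ell_4^A(u,v)$ denote $u,\ v,\ u+v,\ u+Av$. Consider the polynomials
\begin{equation*}
\alpha_1:=1+z,\qquad\alpha_2:=z+z^2,\qquad\alpha_3:=z,\qquad\alpha_4:=1.
\end{equation*}
All $\alpha_j(A)$ are invertible when $A$ is non-degenerate.
\begin{lemma} \label{Identity}
Let $[\cdot,\cdot]$ be a bilinear pairing of two $\F_2$-vector spaces. Let $A,A'$ be linear maps with $[Au,\xi]=[u,A'\xi]$ for all $u,\xi$. Then for all $u,v,\xi,\eta$,
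\begin{equation*}
\sum_{j=1}^4\big[\ell_j^A(u,v),\alpha_j(A')\ell_j^{A'}(\xi,\eta)\big]=0.
\end{equation*}
\end{lemma}
\begin{proof}
The vector paired with $u$ is $(1+A')\xi+A'(\xi+\eta)+(\xi+A'\eta)=0$. The vector paired with $v$ is $(A'+A'^2)\eta+A'(\xi+\eta)+A'(\xi+A'\eta)=0$.
\end{proof}
Until the end of Section \ref{S5}, $T$ is non-degenerate and
\begin{equation*}
H:=G\oplus G,\qquad\tau:=T\oplus T^{\mathsf T},\qquad P_j(x,\xi):=X^xZ^{\alpha_j(T^{\mathsf T})\xi}.
\end{equation*}
We abbreviate $\ell_j:=\ell_j^\tau$. By Lemma \ref{Identity}, the $d^4$ Pauli operators $\bigotimes_jP_j(\ell_j(u,v))$ with $u,v\in H$ all fix $\psi_T$. Hence they form a group. Their average is a projection of trace one, so
\begin{equation} \label{Projector}
|\psi_T\rangle\langle\psi_T|=d^{-4}\sum_{u,v\in H}\bigotimes_{j=1}^4P_j\big(\ell_j(u,v)\big).
\end{equation}
We have $P_j(h)P_j(h')=(-1)^{\omega_j(h,h')}P_j(h')P_j(h)$ with the symplectic form
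\begin{equation*}
\omega_j\big((x,\xi),(x',\xi')\big):=x\cdot\alpha_j(T^{\mathsf T})\xi'+x'\cdot\alpha_j(T^{\mathsf T})\xi.
\end{equation*}
Note that $\tau$ is self-adjoint for each $\omega_j$.

We let $\tau$ act diagonally on $H^2$. For $\mathbf h=(h,h')\in H^2$, define
\begin{equation*}
W_j(\mathbf h)B:=P_j(h')^*BP_j(h).
\end{equation*}
Under our identification of operators with vectors, the $W_j(\mathbf h)$ are the $2n$-qubit Pauli operators up to phases. Their commutation form is $\omega_j\oplus\omega_j$.

\section{Reduction to Stabilizer Operators} \label{S3}
The goal of this section is the following.
\begin{proposition} \label{Structure}
Suppose $\|B_j\|_2\leq1$ for all $j$ and $|\Lambda(B_1,\dots,B_4)|\geq\delta>0$. Then there are a number $\eta\geq c\delta^C$, an operator $\sigma$ with $\|\sigma\|_2=1$, and a Lagrangian $V$ of $(H^2,\omega_1\oplus\omega_1)$ such that:
\begin{enumerate}
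\item $\sigma$ is an eigenvector of $W_1(\mathbf h)$ for every $\mathbf h\in V$;
\item $|\langle B_1,\sigma\rangle|\geq\eta$;
\item $|V\cap\tau^{-1}V|\geq\eta^4|V|$.
\end{enumerate}
\end{proposition}
We need the inverse theorem of Arunachalam, Bravyi and Dutt \cite[Theorem 1.3]{ABD}; see also Bao, van Dordrecht and Helsen \cite{BDH}. It rests on the polynomial Freiman--Ruzsa theorem \cite{GGMT}.
\begin{theorem}[\cite{ABD}] \label{Inverse}
Let $\phi\in(\C^2)^{\otimes k}$ be a unit vector with
\begin{equation*}
2^{-k}\sum_{x,\xi\in\F_2^k}|\langle\phi|X^xZ^\xi|\phi\rangle|^4\geq\gamma>0.
\end{equation*}
Then $|\langle\phi|\sigma\rangle|\geq c\gamma^C$ for some stabilizer state $\sigma$.
\end{theorem}
By Plancherel, the left side is the eighth power of the Gowers-$3$ norm used in \cite{ABD}. The next lemma lets us apply the theorem to $\Lambda$.
\begin{lemma} \label{CS}
Suppose $\|B_j\|_2\leq1$ for all $j$. Put $c_j(\mathbf h):=\langle W_j(\mathbf h)B_j,B_j\rangle$ and $\Lambda:=\Lambda(B_1,\dots,B_4)$. Then
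\begin{align}
|\Lambda|^2&\leq d^{-2}\sum_{\mathbf v\in H^2}|c_1(\tau\mathbf v)c_2(\mathbf v)c_3(\mathbf v+\tau\mathbf v)|,\label{CS1}\\
|\Lambda|^2&\leq d^{-2}\sum_{\mathbf v\in H^2}|c_1(\mathbf v)c_2(\mathbf v)c_4(\mathbf v+\tau\mathbf v)|,\label{CS2}\\
|\Lambda|^{12}&\leq d^{-2}\sum_{\mathbf h\in H^2}|c_j(\mathbf h)|^4,\qquad1\leq j\leq4.\label{CS3}
\end{align}
\end{lemma}
\begin{proof}
With $\rho:=|\psi_T\rangle\langle\psi_T|$ and $B:=\bigotimes_jB_j$, we have $|\Lambda|^2=\tr(\rho^*B\rho B^*)$. Inserting \eqref{Projector} twice gives
\begin{equation} \label{Doubled}
|\Lambda|^2=d^{-4}\sum_{\mathbf u,\mathbf v\in H^2}c_1(\mathbf u)c_2(\mathbf v)c_3(\mathbf u+\mathbf v)c_4(\mathbf u+\tau\mathbf v).
\end{equation}
By Cauchy--Schwarz, $|\Lambda|^2\leq\sum_D|\Lambda(B_1,B_2,B_3,D)|^2$, where $D$ runs over an orthonormal basis. The sum $\sum_D\langle W_4(\mathbf h)D,D\rangle$ is the trace of $W_4(\mathbf h)$. It equals $d^2$ for $\mathbf h=0$ and vanishes otherwise. So summing \eqref{Doubled} over $B_4=D$ proves \eqref{CS1}. The same argument in the third slot proves \eqref{CS2}.

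We have $|c_j|\leq1$, and Parseval gives $\sum|c_j|^2=d^2\|B_j\|_2^4\leq d^2$. Hence
\begin{equation*}
d^{-2}\sum|c_j|^3\leq\Big(d^{-2}\sum|c_j|^4\Big)^{1/2}\leq1.
\end{equation*}
Since $\tau$ and $1+\tau$ are invertible, H\"older's inequality in \eqref{CS1} or \eqref{CS2} now gives \eqref{CS3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Structure}]
We keep $B_1$ and replace the other three operators by passing to dual functions, a device called stashing in \cite{Man}. Write
\begin{equation*}
\Lambda(B_1,\cdot,B_3,B_4)=a\langle\cdot,D\rangle,\qquad\|D\|_2=1,\quad a\geq\delta.
\end{equation*}
Then $\Lambda(B_1,D,B_3,B_4)\geq\delta$. By \eqref{CS3} and Theorem \ref{Inverse} with $k=2n$, some stabilizer operator $\sigma_2$ has $|\langle\sigma_2,D\rangle|\geq c\delta^C$. Thus $|\Lambda(B_1,\sigma_2,B_3,B_4)|\geq c\delta^{C+1}$. Repeating this in the third and fourth slots, we find stabilizer operators with
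\begin{equation*}
\eta:=|\Lambda(B_1,\sigma_2,\sigma_3,\sigma_4)|\geq c\delta^C.
\end{equation*}
Up to a scalar, $\Lambda$ is the inner product with the stabilizer state $\psi_T\otimes\psi_T$. Therefore
\begin{equation*}
\Lambda(\cdot,\sigma_2,\sigma_3,\sigma_4)=a'\langle\cdot,\sigma\rangle
\end{equation*}
for a stabilizer operator $\sigma$ and some $a'>0$. We have $\eta\leq a'\leq1$ by \eqref{LambdaF}. This gives the second claim.

Let $V$ be the Lagrangian of $\sigma$ in the labelling $W_1$, so that the first claim holds. Let $V'$ be the Lagrangian of $\sigma_2$ in the labelling $W_2$. Both have $d^2$ elements. Apply \eqref{CS1} and \eqref{CS2} to $(\sigma,\sigma_2,\sigma_3,\sigma_4)$. Here $|c_1|=1_V$, $|c_2|=1_{V'}$ and $\Lambda=a'\geq\eta$. We see that $V'\cap\tau^{-1}V$ and $V'\cap V$ both have index at most $\eta^{-2}$ in $V'$. Their intersection lies in $V\cap\tau^{-1}V$ and has at least $\eta^4d^2$ elements.
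\end{proof}

\section{Almost Invariant Lagrangians and Random Automorphisms} \label{S4}
Fix an integer $s\geq5$, put $K:=2^{8s+5}$, and take $T$ from Example \ref{Ex}. Write $\omega:=\omega_1$ and $N:=p(\tau)$. The map $N$ is nilpotent and self-adjoint for $\omega$. Multiplication by $p$ on $\F_2[z]/(p^j)$ has two Jordan blocks of size $j$, and a matrix is similar to its transpose. So the Jordan form of $N$ on $H$ consists of $4K$ blocks of each size $2,\dots,K$.
\begin{definition}
For $1\leq j\leq K+1$, define the subspace $L_j:=\ker N\cap N^{j-1}H$ of $H$, and put $L:=L_2$. Let $\mathcal G$ be the group of linear automorphisms of $L$ preserving each $L_j$. For a subspace $V\subset H^2$ and $g\in\mathcal G$, define the counting function
\begin{equation*}
Z_V(g):=\#\{h\in L:(h,gh)\in V\}.
\end{equation*}
\end{definition}
\begin{remark}
We have $L_1=L_2\supset\cdots\supset L_{K+1}=\{0\}$, and $\dim(L_j/L_{j+1})=4K$ for $2\leq j\leq K$. The space $L$ is isotropic, because $L=\ker N\subset NH=(\ker N)^\perp$.
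\end{remark}
\begin{proposition} \label{Random}
Let $V$ be a Lagrangian of $(H^2,\omega\oplus\omega)$ with $|V\cap\tau^{-1}V|\geq2^{-s}|V|$. Then a uniformly random $g\in\mathcal G$ satisfies
\begin{equation*}
\E\,Z_V(g)^{-1/2}\leq2^{1-s/2}.
\end{equation*}
\end{proposition}
We first locate $V$ relative to the flag. The losses in the next lemma do not depend on $j$, which is essential.
\begin{lemma} \label{Flag}
For $V$ as in Proposition \ref{Random}, at least one of the following holds.
\begin{enumerate}
\item We have $\dim(V\cap L_j^2)\geq\dim L_j+s$ for some $j$.
\item For at least $K/4$ indices $j\in\{2,\dots,K\}$, the set $S_j:=V\cap(L_j\setminus L_{j+1})^2$ satisfies
\begin{equation} \label{Rich}
|S_j|\geq2^{-5s-2}|L_j|.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the first alternative fails. Put $V^{(i)}:=\bigcap_{a=0}^i\tau^{-a}V$. The map $\tau^i$ sends $V^{(i)}$ into $V$, and $V^{(i+1)}$ is the preimage of $V^{(1)}$ under this map. So each step lowers the dimension by at most $s$. The minimal polynomial of $\tau$ has degree $2K$. Hence $V_0:=V^{(2K-1)}$ is invariant under $\tau$, and
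\begin{equation*}
\dim V_0\geq\dim V-2Ks=\dim H-2Ks.
\end{equation*}
Let $Y_j:=\ker N\cap N^{j-1}V_0\subset V\cap L_j^2$. Its dimension is the number of Jordan blocks of $N|_{V_0}$ of size at least $j$. Thus $\sum_{j=1}^K\dim Y_j=\dim V_0$, and likewise $\sum_{j=1}^K\dim L_j=\dim H$. It follows that the numbers
\begin{equation*}
\dim L_j+s-\dim Y_j,\qquad1\leq j\leq K,
\end{equation*}
have sum at most $3Ks$. They are non-negative by our assumption. So at least half of them are at most $6s$, and at least $K/4$ indices $j\geq2$ satisfy
\begin{equation} \label{Yj}
\dim Y_j\geq\dim L_j-5s.
\end{equation}
We prove \eqref{Rich} for each such $j$. Let $\overline Y$ be the image of $Y_j$ in $(L_j/L_{j+1})^2$. The kernel of $Y_j\to\overline Y$ lies in $V\cap L_{j+1}^2$. Therefore
\begin{equation} \label{Ybar}
\dim\overline Y\geq(\dim L_j-5s)-(\dim L_{j+1}+s)=4K-6s>2K.
\end{equation}

Since $L_j=N^{j-1}(\ker N^j)$ and $N$ is self-adjoint, the formula
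\begin{equation*}
\Omega(N^{j-1}u,N^{j-1}u'):=\omega(N^{j-1}u,u'),\qquad u,u'\in\ker N^j,
\end{equation*}
gives a well-defined symmetric bilinear form on $L_j$. Its radical is
\begin{equation*}
L_j\cap(\ker N^j)^\perp=L_j\cap N^jH=L_{j+1}.
\end{equation*}
So $\Omega$ descends to a non-degenerate form on $L_j/L_{j+1}$, whose isotropic subspaces have dimension at most $2K$. Moreover, $Y_j=N^{j-1}(V_0\cap\ker N^j)$, and $V_0$ is invariant and isotropic. Hence $\Omega\oplus\Omega$ vanishes on $\overline Y\times\overline Y$. By \eqref{Ybar}, $\overline Y$ is contained in neither of the two summands of $(L_j/L_{j+1})^2$.

Consequently, the conditions $h\in L_{j+1}$ and $h'\in L_{j+1}$ on $(h,h')\in Y_j$ define two proper subspaces. Let $a,a'\leq\frac12$ be their densities in $Y_j$. Their intersection has density at least $aa'$. So the complement of their union has density at least $(1-a)(1-a')\geq\frac14$. This complement lies in $S_j$, and \eqref{Yj} gives \eqref{Rich}.
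\end{proof}

\begin{proof}[Proof of Proposition \ref{Random}]
The graph of $g|_{L_j}$ has codimension $\dim L_j$ in $L_j^2$. So the first alternative of Lemma \ref{Flag} gives $Z_V(g)\geq2^s$ for every $g$, which suffices. Assume the second alternative, and define
\begin{equation*}
Z_j:=\#\{h\in L_j:(h,gh)\in V\}.
\end{equation*}
These numbers are powers of two, and $1=Z_{K+1}\leq Z_K\leq\cdots\leq Z_2=Z_V(g)$.

Fix $j$ satisfying \eqref{Rich}, and condition on $g|_{L_{j+1}}$. This determines $Z_{j+1}$, while $g|_{L_j}$ is uniform among the automorphisms of $L_j$ extending $g|_{L_{j+1}}$. The increment $D:=Z_j-Z_{j+1}$ counts the points of $S_j$ on the graph of $g$. For $h\in L_j\setminus L_{j+1}$, the vector $gh$ is uniform in $L_j\setminus L_{j+1}$. So the conditional mean of $D$ is
\begin{equation*}
\mu:=\frac{|S_j|}{|L_j|-|L_{j+1}|}\geq2^{-5s-2}.
\end{equation*}
To estimate the second moment, consider pairs $(h,h'),(\tilde h,\tilde h')\in S_j$. Exactly $DZ_{j+1}$ pairs with $h+\tilde h\in L_{j+1}$ lie on the graph. If $h+\tilde h\notin L_{j+1}$, then $(gh,g\tilde h)$ is uniform among the pairs that are linearly independent modulo $L_{j+1}$. So both points lie on the graph with probability at most
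\begin{equation*}
\frac1{(|L_j|-|L_{j+1}|)(|L_j|-2|L_{j+1}|)}\leq\frac2{(|L_j|-|L_{j+1}|)^2}.
\end{equation*}
The conditional mean of $D^2$ is thus at most $\mu Z_{j+1}+2\mu^2$. Whenever $Z_{j+1}<2^s$, Cauchy--Schwarz yields
\begin{equation} \label{Jump}
\PP\big(D>0\ \big|\ g|_{L_{j+1}}\big)\geq\frac1{Z_{j+1}/\mu+2}\geq2^{-6s-3}.
\end{equation}

For every $g$, at most $s$ indices satisfy both $Z_{j+1}<2^s$ and $Z_j>Z_{j+1}$, since each increase at least doubles the count. Also, $Z_V(g)<2^s$ implies $Z_{j+1}<2^s$ for all $j$. Taking expectations and using \eqref{Jump}, we get
\begin{equation*}
s\geq\frac K4\cdot2^{-6s-3}\,\PP\big(Z_V(g)<2^s\big)=4^s\,\PP\big(Z_V(g)<2^s\big).
\end{equation*}
Hence $\E\,Z_V(g)^{-1/2}\leq2^{-s/2}+s4^{-s}\leq2^{1-s/2}$.
\end{proof}

\section{Unboundedness of the Gap} \label{S5}
We keep the notation of Section \ref{S4} and prove Theorem \ref{Main1} in three steps.
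\begin{description}
\item[The functional]
Since $L$ is isotropic, each $g\in\mathcal G$ extends to a symplectic automorphism of $(H,\omega)$ by Witt's theorem. So we can fix a unitary $C_g$ and unimodular scalars $\theta(g,h)$ with
\begin{equation} \label{Clifford}
C_gP_1(h)=\theta(g,h)P_1(gh)C_g,\qquad h\in L.
\end{equation}
Take $Q_1:=H\times\mathcal G$ and $Q_2=Q_3=Q_4:=H$. To the questions we attach the unitaries
\begin{equation*}
U_1(w,g):=P_1(w)C_g,\qquad U_j(w):=P_j(w),\quad j=2,3,4.
\end{equation*}
Expectations below refer to independent uniform questions. Define the complex function
\begin{equation*}
M(q):=\frac{d^4}{|Q_1|\cdots|Q_4|}\,\overline{\Lambda\big(U_1(q_1),\dots,U_4(q_4)\big)}.
\end{equation*}
As $w$ varies with $g$ fixed, each $U_j$ runs through an orthonormal basis of $d^2$ operators. Thus every operator $D$ satisfies
\begin{equation} \label{Parseval}
\E_w|d\langle U_j,D\rangle|^2=\|D\|_2^2.
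\end{equation}
The same identity in dimension $d^4$, applied to $|\psi_T\rangle\langle\psi_T|$, gives $\E|\Lambda(U_1,\dots,U_4)|^2=d^{-4}$. In other words,
\begin{equation} \label{Quantum}
\sum_qM(q)\Lambda\big(U_1(q_1),\dots,U_4(q_4)\big)=1.
\end{equation}

\item[The classical bound]
We claim that all $\chi_j:Q_j\to\{\pm1\}$ satisfy
\begin{equation} \label{Classical}
\delta:=\Big|\sum_qM(q)\chi_1(q_1)\cdots\chi_4(q_4)\Big|\leq C2^{-cs}.
\end{equation}
Assume $\delta>0$, and put $B_j:=d\,\E[\chi_jU_j]$. Then $\delta=|\Lambda(B_1,\dots,B_4)|$, and every $D$ satisfies
\begin{equation} \label{Flat}
|\langle B_j,D\rangle|\leq\E|d\langle U_j,D\rangle|.
\end{equation}
In particular, $\|B_j\|_2\leq1$ by \eqref{Parseval}. Take $\eta,\sigma,V$ from Proposition \ref{Structure}.

Fix $g$. By \eqref{Clifford},
\begin{equation*}
W_1(h,gh)U_1(w,g)=(-1)^{\omega(gh,w)}\theta(g,h)U_1(w,g),\qquad h\in L.
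\end{equation*}
If $(h,gh)\in V$, then $\sigma$ is an eigenvector of the same unitary. So $\langle U_1(w,g),\sigma\rangle$ vanishes unless $\omega(gh,w)$ takes a prescribed value for each such $h$. The corresponding vectors $gh$ form a subspace with $Z_V(g)$ elements. Hence $\langle U_1(w,g),\sigma\rangle\neq0$ for at most a proportion $1/Z_V(g)$ of all $w$. Apply \eqref{Flat}, Cauchy--Schwarz in $w$, and \eqref{Parseval} to get
\begin{equation*}
\eta\leq|\langle B_1,\sigma\rangle|\leq\E_g\,Z_V(g)^{-1/2}.
\end{equation*}
If $\eta\geq2^{-s/4}$, then $V$ satisfies the assumption of Proposition \ref{Random}. This gives $2^{-s/4}\leq2^{1-s/2}$, which is false for $s\geq5$. So $c\delta^C\leq\eta<2^{-s/4}$, and \eqref{Classical} follows.

\item[Passing to a real game]
Write $U_j=A_j^0+iA_j^1$ with Hermitian contractions $A_j^0,A_j^1$. For $\epsilon\in\{0,1\}^4$, put $M_\epsilon:=\re(i^{\epsilon_1+\cdots+\epsilon_4}M)$. The real part of \eqref{Quantum} reads
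\begin{equation*}
\sum_\epsilon\sum_qM_\epsilon(q)\Lambda\big(A_1^{\epsilon_1}(q_1),\dots,A_4^{\epsilon_4}(q_4)\big)=1.
\end{equation*}
A Hermitian contraction is a convex combination of Hermitian unitaries. Thus $\beta_{\psi_T}(M_\epsilon)\geq\frac1{16}$ for some $\epsilon$. On the other hand, $\beta(M_\epsilon)\leq C2^{-cs}$ by \eqref{Classical}. We conclude that $\gap(\psi_T)\geq c2^{cs}$.
\end{description}
This state has at most $2K^3=2^{24s+16}$ qubits per player. Given a large $n$, choose the largest $s$ with $2^{24s+16}\leq n$, and fill the remaining qubits with $|0\rangle$. This does not decrease the gap. Bounded $n$ are covered by decreasing $c$, since every state has gap at least one. Theorem \ref{Main1} is proved.

\section{The Semisimple Case} \label{S6}
We work with the norm dual to $\|M\|$.
\begin{definition}
For $A:Q_1\times\cdots\times Q_t\to\C$, let $\|A\|_\pi$ be the infimum of $\sum_i|a_i|$ over all representations $A=\sum_ia_i\,\chi_{1,i}\otimes\cdots\otimes\chi_{t,i}$ with $|\chi_{j,i}|\leq1$.
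\end{definition}
This norm is submultiplicative under pointwise products, and $\|A\|_\pi=\sup_{\|M\|=1}|\sum_qM(q)A(q)|$. The next lemma will let each player discard a rare event that depends on the player's question. Its proof adapts the extremal argument in Pisier's factorization theorem \cite{Pis} to multilinear forms.
\begin{lemma} \label{Sparse}
Let $\iota_j:Q_j\to\{0,1\}$, $1\leq j\leq t$, be random functions on a common finite probability space. Suppose $\E\,\iota_j(x)\leq\varepsilon$ for all $j$ and $x\in Q_j$. Then
\begin{equation*}
\|\E\,\iota_1\otimes\cdots\otimes\iota_t\|_\pi\leq2t\varepsilon.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\|M\|=1$, and view $M$ as a $t$-linear form. Choose unimodular $\chi_j$ with $M(\chi_1,\dots,\chi_t)=1$. For $x\in Q_j$, put
\begin{equation*}
\lambda_j(x):=M(\chi_1,\dots,1_{\{x\}}\chi_j,\dots,\chi_t).
\end{equation*}
Then $\sum_x\lambda_j(x)=1$ and $\sum_x|\lambda_j(x)|\leq1$. So $\lambda_j$ is a probability distribution.

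Fix an outcome of $\iota_1,\dots,\iota_t$, and consider the polynomials
\begin{equation*}
f(\zeta):=M\big((\chi_j(1-\iota_j)+\zeta\chi_j\iota_j)_j\big),\qquad g(\zeta):=M\big((\chi_j(1-\iota_j)+\zeta\iota_j)_j\big).
\end{equation*}
Both are bounded by one on the closed unit disc, and $f(0)=g(0)$. Averaging $g$ over rotations by $t$-th roots of unity gives $g(0)+\zeta^tM(\iota_1,\dots,\iota_t)$. Therefore
\begin{equation*}
|M(\iota_1,\dots,\iota_t)|\leq1-|g(0)|\leq1-\re f(0).
\end{equation*}
Harnack's inequality gives $1-\re f(r)\geq\frac{1-r}{1+r}(1-\re f(0))$ for $0<r<1$. Since $f(1)=1$, dividing by $1-r$ and letting $r\to1$ yields
\begin{equation*}
1-\re f(0)\leq2\re f'(1)=2\sum_{j=1}^t\sum_{x\in Q_j}\lambda_j(x)\iota_j(x).
\end{equation*}
The right side has expectation at most $2t\varepsilon$. The lemma follows by duality.
\end{proof}

Next we construct the random flattening. Quadratic phases with values in $\{\pm1,\pm i\}$ are familiar from Kerdock codes \cite{CCKS}.
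\begin{proposition} \label{Flatten}
Let $\tau:E\to E$ be non-degenerate and semisimple. Then there are a non-degenerate semisimple map $S$ on a space $\widetilde E$ and random linear maps $\Phi_j:\C^E\to\C^{\widetilde E}$, $1\leq j\leq4$, on a common finite probability space, with the following properties.
\begin{enumerate}
\item For every outcome and all $b_1,\dots,b_4$,
\begin{equation} \label{Sample}
\frac14F_\tau(b_1,\dots,b_4)=\E_{\xi,\eta\in\widetilde E}\prod_{j=1}^4(\Phi_jb_j)\big(\ell_j^S(\xi,\eta)\big).
\end{equation}
\item If $\|b\|_{\ell^2}\leq1$, then $\E_\Phi\E_{\xi\in\widetilde E}|\Phi_jb(\xi)|^4\leq4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $m=m_1\cdots m_k$ be the factorization of the minimal polynomial into distinct irreducibles. Non-degeneracy implies $\deg m\geq2$. Put
\begin{equation*}
R:=\F_2[z]/(m),\qquad\widetilde E:=E\oplus R^2,\qquad\tilde\tau:=\tau\oplus z.
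\end{equation*}
Choose a basis of $\widetilde E$ and let $S:=\tilde\tau^{\mathsf T}$. Both $\tilde\tau$ and $S$ have minimal polynomial $m$.

Let $h:=\lfloor\frac12\deg m\rfloor$, and let $I\subset R^2$ consist of the pairs of polynomials of degree less than $h$. Put $e:=|I|^{-1/2}1_I$. Exactly a quarter of all $v\in I$ satisfy $zv\in I$. So $F_z(e,e,e,e)=\frac14$, and
\begin{equation} \label{Ancilla}
F_{\tilde\tau}(b_1\otimes e,\dots,b_4\otimes e)=\frac14F_\tau(b_1,\dots,b_4).
\end{equation}

Let $\gamma$ be uniformly random among the symmetric bilinear forms $\widetilde E\times\widetilde E\to\F_2$ for which $\tilde\tau$ is self-adjoint. Each form $\gamma_j(u,v):=\gamma(u,\alpha_j(\tilde\tau)v)$ has the same distribution as $\gamma$. Choose $\varphi_j:\widetilde E\to\{\pm1,\pm i\}$ with
\begin{equation} \label{Polar}
\varphi_j(u+v)=\varphi_j(u)\varphi_j(v)(-1)^{\gamma_j(u,v)}.
\end{equation}
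For instance, one can take $i^{u^{\mathsf T}\Gamma u}$, where $\Gamma$ is a symmetric integer lift of the matrix of $\gamma_j$. By Lemma \ref{Identity} for the pairing $\gamma$, the function $\prod_j\varphi_j(\ell_j^{\tilde\tau}(u,v))$ is a character of $(u,v)$. After multiplying $\varphi_1$ and $\varphi_2$ by characters, we may assume it is identically one. Define
\begin{equation*}
\Phi_jb(\xi):=\sum_{u\in\widetilde E}(b\otimes e)(u)\varphi_j(u)(-1)^{u\cdot\alpha_j(S)\xi}.
\end{equation*}
By Lemma \ref{Identity} and a dimension count, the tuples $(\alpha_j(S)\ell_j^S(\xi,\eta))_j$ form the annihilator of the space of tuples $(\ell_j^{\tilde\tau}(u,v))_j$. Orthogonality of characters and \eqref{Ancilla} now give \eqref{Sample}.

For the fourth moment, write $a:=b\otimes e$. Expanding and using \eqref{Polar}, we get
\begin{equation} \label{Fourth}
\E_\xi|\Phi_jb(\xi)|^4=\sum_{u,v,w\in\widetilde E}a(u)\overline{a(u+v)a(u+w)}a(u+v+w)(-1)^{\gamma_j(v,w)}.
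\end{equation}
Decompose $\widetilde E=\bigoplus_i\widetilde E_i$, where $\widetilde E_i$ is a vector space over the field $R_i:=\F_2[z]/(m_i)$. Suppose the components $v_i,w_i$ are both non-zero for some $i$. Choose an $R_i$-linear functional $\phi$ on $\widetilde E_i$ with $\phi(v_i)\phi(w_i)\neq0$, and an $\F_2$-linear functional $\nu$ on $R_i$ equal to one at this product. The form $(u,u')\mapsto\nu(\phi(u_i)\phi(u'_i))$ is a possible value of $\gamma$ and equals one at $(v,w)$. Hence $\E(-1)^{\gamma_j(v,w)}=0$.

For $A\subset\{1,\dots,k\}$, let a subscript $A$ on a space denote the sum of its components indexed by $A$. The previous paragraph shows that the expectation of \eqref{Fourth} is at most $\sum_A\Pi_A(a)$, where
\begin{equation*}
\Pi_A(a):=\sum_{u\in\widetilde E}\sum_{v\in\widetilde E_A}\sum_{w\in\widetilde E_{A^c}}|a(u)a(u+v)a(u+w)a(u+v+w)|.
\end{equation*}
With the same definition on $E$ and $R^2$, we have $\Pi_A(a)=\Pi_A(b)\Pi_A(e)$. Cauchy--Schwarz, pairing the first factor with the last, gives $\Pi_A(b)\leq1$. Since $I$ is a subspace,
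\begin{equation*}
\Pi_A(e)=\frac{|I\cap R_A^2|\,|I\cap R_{A^c}^2|}{|I|}.
\end{equation*}
Put $m_A:=\prod_{i\in A}m_i$, so that $R_{A^c}$ consists of the multiples of $m_A$. If $\deg m_A\leq\deg m_{A^c}$, then $\deg m_A\leq h\leq\deg m_{A^c}$. In this case $|I\cap R_A^2|=1$ and $|I\cap R_{A^c}^2|=4^{h-\deg m_A}$, so $\Pi_A(e)=4^{-\deg m_A}$. The other case is symmetric. At most $2^l$ sets $A$ have $\deg m_A=l$. Therefore
\begin{equation*}
\sum_A\Pi_A(a)\leq2\sum_{l\geq0}2^l4^{-l}=4.\qedhere
\end{equation*}
\end{proof}

We finish with a truncation argument, as in a classical proof of Grothendieck's inequality; see \cite{Pis2} for background.
\begin{proof}[Proof of Theorem \ref{Main2}]
Fix $Q_1,\dots,Q_4$. Let $\kappa$ be the supremum of $\|A\|_\pi$ over all functions
\begin{equation*}
A(q)=F_\tau\big(b_1(q_1),\dots,b_4(q_4)\big),
\end{equation*}
where $E,\tau,b_j$ range over all choices allowed in the theorem. By \eqref{Trivial}, $\kappa\leq|Q_1|\cdots|Q_4|<\infty$. We must show $\kappa\leq2^{48}$.

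Take one such $A$ and apply Proposition \ref{Flatten}. For $x\in Q_j$, let $\iota_j(x)$ be the indicator of the event $\E_\xi|\Phi_j(b_j(x))(\xi)|^4>512$. Markov's inequality gives $\E\,\iota_j(x)\leq\frac1{128}$. Put
\begin{equation*}
\Theta:=\E\,(1-\iota_1)\otimes\cdots\otimes(1-\iota_4).
\end{equation*}
Expand the product, and apply Lemma \ref{Sparse} to every non-empty set $J$ of players. We get
\begin{equation*}
\|1-\Theta\|_\pi\leq\sum_J\frac{2|J|}{128}=\frac12.
\end{equation*}
The geometric series then gives $\|1/\Theta\|_\pi\leq2$.

Put $f_{j,x}:=(1-\iota_j(x))\Phi_j(b_j(x))$, so that $\E_\xi|f_{j,x}|^4\leq512$ for every outcome. By \eqref{Sample},
\begin{equation} \label{Reject}
\frac14\Theta A=\E_\Phi A_\Phi,\qquad A_\Phi(q):=\E_{\xi,\eta}\prod_{j=1}^4f_{j,q_j}\big(\ell_j^S(\xi,\eta)\big).
\end{equation}
The formula for $\Phi_j$ and Plancherel also give $\E_\xi|f_{j,x}|^2\leq1$.

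Fix an outcome, and let $f^\flat_{j,x}:=f_{j,x}1_{\{|f_{j,x}|\leq2^{11}\}}$. Then
\begin{equation*}
\E_\xi|f_{j,x}-f^\flat_{j,x}|^2\leq512\cdot2^{-22}\leq64^{-2}.
\end{equation*}
Replace the four functions in $A_\Phi$ by their truncations one at a time. The fully truncated term has $\pi$-norm at most $2^{44}$ by definition. Each of the four error terms equals $F_S$ evaluated at the functions involved, each multiplied by $|\widetilde E|^{-1/2}$. In one slot these vectors have $\ell^2$ norm at most $\frac1{64}$, and in the others at most one. Since $S$ is non-degenerate and semisimple, each error term has $\pi$-norm at most $\kappa/64$. Now \eqref{Reject} gives
\begin{equation*}
\|A\|_\pi\leq8\Big(2^{44}+\frac\kappa{16}\Big).
\end{equation*}
Taking the supremum over $A$, we obtain $\kappa\leq2^{47}+\kappa/2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $\tau:=T\oplus T$ and $\tau':=T'\oplus T'$. The kernel of $\tau-\tau'$ has at most $4^r$ cosets $Y$. On each of them, $\tau v=\tau'v+v_Y$ for a fixed vector $v_Y$. Hence
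\begin{equation*}
F_\tau(b_1,b_2,b_3,b_4)=\sum_YF_{\tau'}\big(b_1,1_Yb_2,b_3,b_4(\cdot+v_Y)\big).
\end{equation*}
Every unitary $B$ has $\|B\|_2=1$. So \eqref{LambdaF} and Theorem \ref{Main2} give $\beta_{\psi_T}(M)\leq2^{48}4^r\|M\|$. For real $M$, splitting each $\chi_j$ into real and imaginary parts shows $\|M\|\leq16\beta(M)$.
\end{proof}

\section{Final Remarks} \label{S7}
\begin{enumerate}
\item By \eqref{LambdaF} and Theorem \ref{Main1}, semisimplicity cannot be dropped from Theorem \ref{Main2}. In Blei's terminology \cite{Blei}, the forms $F_\tau$ with non-degenerate $\tau$ are not uniformly projectively bounded, although they have norm one and coefficients in $\{0,1\}$.
\item We have not optimized any constant. The exponent in Theorem \ref{Main1} is small and depends on the exponent in Theorem \ref{Inverse}. We do not know whether the gap of every four-party stabilizer state is bounded by a polynomial in the number of qubits.
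\item Our results do not characterize the families of maps $T$ with bounded gap. For example, they do not decide the case of $(\F_2[z]/(p^2))^k$ as $k\to\infty$.
\item Theorem \ref{Main1} concerns the ratio of the two biases. We do not claim that the entangled bias stays away from zero, which is the separate question studied in \cite{BV,BBBLL}.
\end{enumerate}

\end{document}
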